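\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{ucp}{Unique continuation property}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Reconstruction of an Inclusion from One Energy Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata proved that an inclusion in a known medium, and the conductivity
inside it, can be reconstructed from measurements on an arbitrarily small
part of the boundary. We give a short proof. A single variational formula,
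obtained from Pythagoras' theorem and unique continuation, yields both the
shape of the inclusion and its Dirichlet-to-Neumann map. As in the original
proof, Nachman's theorem then gives the conductivity.

\medskip\noindent AMS: 35R30
\end{abstract}

\section{Introduction and statement of the results}

Our purpose is to simplify the proof of the main theorem of Ikehata \cite{I3}.
Throughout, $\Omega\subset\R^n$, $n=2,3$, is a bounded domain whose boundary is
connected and Lipschitz, and all functions are real. A \emph{conductivity} is a
function $\sigma$ such that
\begin{equation}
\sigma\in L^\infty(\Omega),\qquad \operatorname*{ess\,inf}_{\Omega}\sigma>0.
\tag{C}
\end{equation}
For $f\in H^{1/2}(\partial\Omega)$ let $u_f\in H^1(\Omega)$ be the solution of
$\nabla\cdot\sigma\nabla u=0$ with trace $f$. The Dirichlet-to-Neumann map is
given by
$\langle\Lambda_\sigma f,g\rangle=\int_\Omega\sigma\nabla u_f\cdot\nabla u_g\,dx$,
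and the Dirichlet principle reads
\begin{equation}\label{dir}
\langle\Lambda_\sigma f,f\rangle
=\min\Big\{\int_\Omega\sigma|\nabla u|^2dx\ \Big|\ u\in H^1(\Omega),\
u|_{\partial\Omega}=f\Big\}.
\end{equation}
Measurements are made on a nonempty relatively open set
$\Gamma\subset\partial\Omega$. We write $\cD(\Gamma)$ for the set of
$f\in H^{1/2}(\partial\Omega)$ supported in $\Gamma$.

The background conductivity $\gamma_0$ is known. It belongs to
$C^{0,1}(\overline\Omega)$ when $n=3$, and to some
$C^{0,\theta}(\overline\Omega)$, $0<\theta\le1$, when $n=2$. The unknown
inclusion $D$ and the unknown conductivity $\gamma$ are subject to
\begin{equation}
\left\{\ \parbox{0.8\textwidth}{
(i) $D$ is open, has Lipschitz boundary, and $\overline D\subset\Omega$;\\
(ii) $\Omega\setminus\overline D$ is connected;\\
(iii) $\gamma=\gamma_0$ a.e.\ in $\Omega\setminus\overline D$;\\
(iv) each point of $\partial D$ is the center of a ball $B$ such that
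$\gamma-\gamma_0$ or $\gamma_0-\gamma$ has positive essential infimum on
$B\cap D$.}\right.
\tag{CI}
\end{equation}

\begin{mainthm}[Ikehata \cite{I3}]
Suppose that {\rm(CI)} holds and that $\gamma|_D\in W^{2,p}(D)$ for some
$p>n/2$. Then, for a set $\cD(\gamma_0,\Gamma)\subset\cD(\Gamma)$ which does
not depend on $(D,\gamma)$, one can reconstruct $\partial D$ and $\gamma|_D$
from the data
\begin{equation}\label{data}
\langle(\Lambda_\gamma-\Lambda_{\gamma_0})f,f\rangle,\qquad
f\in\cD(\gamma_0,\Gamma).
\end{equation}
\end{mainthm}

\begin{rem}
We shall take
\[
\cD(\gamma_0,\Gamma)=\{\psi|_{\partial\Omega}\mid \psi\in C_0^\infty(\R^n),\
\supp\psi\cap\partial\Omega\subset\Gamma\},
\]
which does not even depend on $\gamma_0$. By continuity, a countable subset
dense in the $H^{1/2}$ norm would do as well. Since $\gamma_0$ is known,
\eqref{data} amounts to the numbers $\langle\Lambda_\gamma f,f\rangle$. We
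abbreviate $\psi|_{\partial\Omega}$ to $\psi$ inside such brackets.
\end{rem}

Uniqueness for this problem, with more regularity, is due to Isakov \cite{Is}.
The piecewise analytic case was treated by Kohn and Vogelius \cite{KV}. For
conductivities without a jump and for measurements on the whole boundary, there
is the reconstruction theorem of Nachman \cite{N2} (see also \cite{N1}). We use
it in the form in which it is quoted in \cite{I3}.

\begin{thmA}[Nachman]
Let $G\subset\R^n$, $n=2,3$, be a bounded domain with connected Lipschitz
boundary. A conductivity on $G$ of class $W^{2,p}(G)$, $p>n/2$, can be
reconstructed from its Dirichlet-to-Neumann map on $\partial G$.
\end{thmA}

The work in \cite{I3} consists in reducing the Main Theorem to Theorem A, and
it is this reduction that we simplify. We keep its two steps, but not their
proofs. Neither step needs any regularity of $\gamma$ in $D$.

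\begin{thmB}
If {\rm(CI)} holds, then the data \eqref{data} give $D$ and $\partial D$
through formula \eqref{shape} below.
\end{thmB}

\begin{defn}[Interior Dirichlet-to-Neumann map]
We denote by $\Lambda_{\gamma^-}$ the symmetric operator from
$H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$ with quadratic form
\[
\langle\Lambda_{\gamma^-}h,h\rangle
=\min\Big\{\int_D\gamma|\nabla u|^2dx\ \Big|\ u\in H^1(D),\
u|_{\partial D}=h\Big\}.
\]
\end{defn}

Let $B_0$ be an open ball centered on $\Gamma$ and so small that
$B_0\cap\partial\Omega\subset\Gamma$ and $B_0\cap\overline D=\emptyset$. Put
\[
W_D=(\Omega\setminus\overline D)\cup B_0 .
\]

\begin{thmC}
If {\rm(i)--(iii)} of {\rm(CI)} hold, then for every
$\varphi\in H^1_0(\Omega)$ and $h=\varphi|_{\partial D}$,
\begin{equation}\label{inner}
\langle\Lambda_{\gamma^-}h,h\rangle
=\sup_{\psi\in C_0^\infty(W_D)}\Big\{\langle\Lambda_\gamma\psi,\psi\rangle
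-\int_{\Omega\setminus\overline D}\gamma_0|\nabla(\varphi+\psi)|^2dx\Big\}.
\end{equation}
In particular, $D$ and the data \eqref{data} give $\Lambda_{\gamma^-}$.
\end{thmC}

In \cite{I3} the shape is found by the probe method of \cite{I2}. This requires
singular solutions for the background, their Runge approximation along needles,
the two-sided energy inequalities of \cite{I1,KSS}, and a blow-up argument. A
shorter route is now offered by the monotonicity method of Tamburrino and
Rubinacci \cite{TR} and Harrach and Ullrich \cite{HU}; see \cite{GJZ} for a
recent general version. It combines the same inequalities with the localized
potentials of Gebauer \cite{Ge}. For $\Lambda_{\gamma^-}$, the argument of
\cite{I3} uses Runge approximation again, recovers a Green operator, deduces a
single layer operator on $\partial D$, and inverts it. This remains the usual
way of passing through a known region \cite{CHN,Ca}.

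Here both steps follow from one identity, Proposition \ref{energy}, whose proof
takes half a page. It replaces all the constructions just listed. Apart from
elementary facts, the proofs of Theorems B and C quote only the unique
continuation property stated in Section 2. We add nothing to the proof of
Theorem A, which is the same outside input as in \cite{I3}. Some such input
cannot be avoided. Indeed, a body with a known upper bound for its conductivity
can be placed as an inclusion in a better conducting ball, so the Main Theorem
contains Theorem A for such bodies.

Several ideas below are borrowed. The orthogonality step in Proposition
\ref{energy} is a form of the classical duality between unique continuation and
Runge approximation \cite{La}. The supremum is an analogue, for Dirichlet
energies, of the parallel difference of positive operators and forms
\cite{PS,TT}. Comparing conductivities on an open set that runs from $\Gamma$
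to a first point of $\partial D$ is in the spirit of \cite{I2,HU}. We have not
found formula \eqref{inner}, or the test of Proposition \ref{test}, in the
literature.

\section{The energy formula and proof of Theorem B}

Extend $\gamma_0$ to a bounded function on $\R^n$ with a positive lower bound,
keeping it Lipschitz if $n=3$. Elements of $H^1_0$ spaces and of $C_0^\infty$
spaces are extended by zero. The following fact is proved in \cite{GL} for
$n=3$ and in \cite{AM} for $n=2$.

\begin{ucp}
Let $W\subset\R^n$ be open and connected, and let $z\in H^1_{\rm loc}(W)$ be a
weak solution of $\nabla\cdot\gamma_0\nabla z=0$ in $W$. If $z$ vanishes on a
nonempty open subset of $W$, then $z=0$ in $W$.
\end{ucp}

We explore $\Omega$ with open sets that enter it from outside through $\Gamma$.

\begin{defn}[Probe]
A \emph{probe} is a connected open set $W\subset\R^n$ such that
$W\not\subset\overline\Omega$ and $W\cap\partial\Omega\subset\Gamma$. For a
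probe $W$, a conductivity $\sigma$ and $\varphi\in H^1_0(\Omega)$, put
\begin{equation}\label{S}
S_\sigma(W,\varphi)=\sup_{\psi\in C_0^\infty(W)}
\Big\{\langle\Lambda_\sigma\psi,\psi\rangle
-\int_{\Omega\cap W}\gamma_0|\nabla(\varphi+\psi)|^2dx\Big\}.
\end{equation}
The value $+\infty$ is allowed.
\end{defn}

The set $W_D$ is a probe. This follows from (ii), since $\partial\Omega$ is
Lipschitz and $B_0$ therefore meets both $\Omega$ and
$\R^n\setminus\overline\Omega$. The trace of every $\psi$ in \eqref{S} lies in
$\cD(\gamma_0,\Gamma)$, so $S_\gamma(W,\varphi)$ is computed from the data.
Moreover, \eqref{dir} shows that
\begin{equation}\label{mono}
\sigma_1\le\sigma_2\ \text{a.e.}\quad\Longrightarrow\quad
S_{\sigma_1}(W,\varphi)\le S_{\sigma_2}(W,\varphi).
\end{equation}

\begin{prop}[Energy formula]\label{energy}
Let $W$ be a probe and $\sigma$ a conductivity equal to $\gamma_0$ a.e.\ in
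$\Omega\cap W$. Let
$Z=\{z\in H^1_0(\Omega)\mid z=0\text{ a.e.\ in }\Omega\cap W\}$. Then for every
$\varphi\in H^1_0(\Omega)$,
\begin{equation}\label{formula}
S_\sigma(W,\varphi)=\min_{z\in Z}\int_{\Omega\setminus W}
\sigma|\nabla(\varphi-z)|^2dx .
\end{equation}
\end{prop}

\begin{proof}
Write $(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v\,dx$ and $\|u\|^2=(u,u)$.
With this inner product $H^1_0(\Omega)$ is a Hilbert space. For
$u\in H^1(\Omega)$ define $Pu\in H^1_0(\Omega)$ by $(Pu,z)=(u,z)$ for all
$z\in H^1_0(\Omega)$. Then $u-Pu$ is the solution with the same trace as $u$,
and its energy is $\|u\|^2-\|Pu\|^2$. Take $u=\varphi+\psi$ with
$\psi\in C_0^\infty(W)$. This function has the trace of $\psi$, and
$Pu=\varphi+P\psi$. Hence
\begin{equation}\label{square}
\langle\Lambda_\sigma\psi,\psi\rangle
-\int_{\Omega\cap W}\gamma_0|\nabla(\varphi+\psi)|^2dx
=\int_{\Omega\setminus W}\sigma|\nabla\varphi|^2dx-\|\varphi+P\psi\|^2 .
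\end{equation}

Let $Y=\{P\psi\mid\psi\in C_0^\infty(W)\}$. For $z\in H^1_0(\Omega)$ we have
\[
(P\psi,z)=(\psi,z)=\int_W\gamma_0\nabla\psi\cdot\nabla z\,dx .
\]
So $z\perp Y$ if and only if $\nabla\cdot\gamma_0\nabla z=0$ in $W$. As $z$
vanishes on the nonempty open set $W\setminus\overline\Omega$, unique
continuation shows that this happens if and only if $z=0$ in $W$. Thus
$Y^\perp=Z$, and Pythagoras' theorem gives
$\dist(\varphi,Y)^2+\dist(\varphi,Z)^2=\|\varphi\|^2$. Taking the supremum in
\eqref{square}, we obtain
\[
\begin{split}
S_\sigma(W,\varphi)
&=\int_{\Omega\setminus W}\sigma|\nabla\varphi|^2dx-\dist(\varphi,Y)^2\\
&=\min_{z\in Z}\|\varphi-z\|^2-\int_{\Omega\cap W}\sigma|\nabla\varphi|^2dx .
\end{split}
\]
This is \eqref{formula}, because $\nabla z=0$ in $\Omega\cap W$.
\end{proof}

To find $D$, we cut a ball out of a probe and measure the energy in the hole.

\begin{defn}[Test pair]
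A \emph{test pair} $(V,A)$ consists of a probe $V$ and an open ball $A$ with
$\overline A\subset V\cap\Omega$. For each test pair fix
$\varphi\in C_0^\infty(V\cap\Omega)$ equal to the coordinate $x_1$ near
$\overline A$, and put
\[
I_\sigma(V,A)=S_\sigma(V\setminus\overline A,\varphi),\qquad
m_\sigma(A)=\min_{z\in H^1_0(A)}\int_A\sigma|\nabla(x_1-z)|^2dx .
\]
\end{defn}

The set $V\setminus\overline A$ is again a probe, since a path in $V$ can be
led around $A$ through a thin spherical shell. The number $m_{\gamma_0}(A)$ is
known. The minimizing function $x_1-z$ is not constant on $\partial A$, so its
gradient is not zero. Using the minimizer for $\sigma_2$ as a competitor for
$\sigma_1$, we get
\begin{equation}\label{strict}
\sigma_1<\sigma_2\ \text{a.e.\ in }A\quad\Longrightarrow\quad
m_{\sigma_1}(A)<m_{\sigma_2}(A).
\end{equation}

\begin{prop}\label{hole}
If $(V,A)$ is a test pair and $\sigma=\gamma_0$ a.e.\ in
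$\Omega\cap(V\setminus\overline A)$, then $I_\sigma(V,A)=m_\sigma(A)$.
\end{prop}

\begin{proof}
Apply \eqref{formula} with $W=V\setminus\overline A$, so that
$\Omega\setminus W=\overline A\cup(\Omega\setminus V)$. Every $z\in Z$ vanishes
in a shell around $A$. Hence $z|_A\in H^1_0(A)$, and the integral in
\eqref{formula} is at least $m_\sigma(A)$. This value is attained, because
$H^1_0(A)\subset Z$ and $\nabla\varphi=0$ in $\Omega\setminus V$.
\end{proof}

Call a probe $U$ \emph{clear} if $I_\gamma(V,A)=m_{\gamma_0}(A)$ for every test
pair $(V,A)$ with $V\subset U$. This property involves only $\gamma_0$ and the
data.

\begin{prop}[Reconstruction of the shape]\label{test}
Assume {\rm(CI)}. A probe is clear if and only if it does not meet $D$.
Consequently,
\begin{equation}\label{shape}
\Omega\setminus\overline D=\Omega\cap\bigcup\{U\mid U\text{ is a clear probe}\}.
\end{equation}
\end{prop}

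\begin{proof}
A probe $U$ that misses $D$ also misses $\overline D$. Then $\gamma=\gamma_0$
a.e.\ in $\Omega\cap U$, and $U$ is clear by Proposition \ref{hole}.

Suppose that $U$ meets $D$. Let $U_0$ be a component of $U\setminus\overline D$
containing a point outside $\overline\Omega$. Since $U$ is connected and
$U_0\ne U$, there is a point $a\in U\cap\partial U_0$. It lies in
$\partial(U\setminus\overline D)\cap U\subset\partial D$. Choose a ball
$B\subset U\cap\Omega$ centered at $a$ as in (iv), and then a ball $A$ with
$\overline A\subset B\cap D$. With $V=U_0\cup B$, we obtain a test pair $(V,A)$
such that $V\subset U$ and $V\cap D=B\cap D$. Define
\[
\sigma=\gamma_0\ \text{ in }\Omega\cap(V\setminus\overline A),\qquad
\sigma=\gamma\ \text{ in the rest of }\Omega .
\]
If $\gamma>\gamma_0$ a.e.\ in $B\cap D$, then $\gamma\ge\sigma$ a.e.\ in
$\Omega$, by (iii) and because $\partial D$ is a null set. Now \eqref{mono},
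Proposition \ref{hole} and \eqref{strict} give
\[
I_\gamma(V,A)\ \ge\ I_\sigma(V,A)\ =\ m_\sigma(A)\ =\ m_\gamma(A)\ >\
m_{\gamma_0}(A).
\]
If $\gamma<\gamma_0$ a.e.\ in $B\cap D$, the same chain holds with both
inequalities reversed. In either case $U$ is not clear.

Finally, clear probes miss $\overline D$, and $W_D$ is a clear probe containing
$\Omega\setminus\overline D$. This proves \eqref{shape}.
\end{proof}

A set with Lipschitz boundary is the interior of its closure. So \eqref{shape}
gives $D$ and $\partial D$, and Theorem B is proved.

\section{Proofs of Theorem C and of the Main Theorem}

\begin{proof}[Proof of Theorem C]
Apply Proposition \ref{energy} with $\sigma=\gamma$ and $W=W_D$. Here
$\Omega\setminus W=\overline D$, and $Z=H^1_0(D)$ because $\partial D$ is
Lipschitz. The two sides of \eqref{formula} are then the two sides of
\eqref{inner}. Every $h\in H^{1/2}(\partial D)$ is the trace of some
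$\varphi\in H^1_0(\Omega)$, so polarization gives $\Lambda_{\gamma^-}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorems B and C give $D$ and $\Lambda_{\gamma^-}$. By (i), $D$ has finitely
many components $D_j$, and these are Lipschitz domains with disjoint closures.
Restricting $\Lambda_{\gamma^-}$ to functions supported in $\partial D_j$ gives
the Dirichlet-to-Neumann map of $\gamma|_{D_j}$.

It remains to check that $\partial D_j$ is connected. The set
$\overline\Omega\setminus D$ is connected by (ii). Every point of
$\R^n\setminus D_j$ is joined to a nearest point of this set by a segment that
avoids $D_j$. Thus $\R^n\setminus D_j$ and $\overline{D_j}$ are closed
connected sets that cover $\R^n$. Their intersection $\partial D_j$ is
connected by the unicoherence of $\R^n$. Theorem A with $G=D_j$ now gives
$\gamma|_{D_j}$ for each $j$.
\end{proof}

\section{Summary of the reconstruction procedure}

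\noindent\textbf{The shape.}
\begin{enumerate}
\item[(1)] Add $\langle\Lambda_{\gamma_0}f,f\rangle$ to the data to obtain
$\langle\Lambda_\gamma f,f\rangle$.
\item[(2)] For each test pair compute $I_\gamma(V,A)$ from \eqref{S}, and
compare it with $m_{\gamma_0}(A)$.
\item[(3)] Remove all clear probes from $\Omega$. What is left is
$\overline D$.
\end{enumerate}

\noindent\textbf{The conductivity.}
\begin{enumerate}
\item[(4)] Compute $\Lambda_{\gamma^-}$ from \eqref{inner} and polarization.
\item[(5)] Apply Nachman's procedure in each component of $D$.
\end{enumerate}

\begin{rem}
Countably many tests suffice in (2) and (3). One may take $A$ to be a ball with
rational center and radius, and $U,V$ to be finite unions of such balls.
Indeed, any compact connected subset of a probe that contains a point outside
$\overline\Omega$ lies in a smaller probe of this kind, so the proof of
Proposition \ref{test} still applies.

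In (4), identity \eqref{square} shows that the expression to be maximized is a
concave quadratic function of $\psi$, bounded above. Its maximum over a
finite-dimensional subspace of $C_0^\infty(W_D)$ is found by solving a linear
system. These maxima increase to $\langle\Lambda_{\gamma^-}h,h\rangle$ along
any increasing sequence of subspaces whose union is $H^1$-dense in
$C_0^\infty(W_D)$.
\end{rem}

\end{document}
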